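\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\EE}{\mathsf E}
\newcommand{\tP}{\widetilde P}
\newcommand{\tE}{\widetilde E}
\newcommand{\tmu}{\widetilde\mu}
\newcommand{\hf}{\widehat f}
\newcommand{\req}[1]{Eq.\,(\ref{#1})}

\title{Uncertainty Quantification for Markov Processes at Arbitrary Observation Times via the Poincar\'e Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Birrell and Rey-Bellet used the Poincar\'e inequality and path-space relative entropy to bound the bias of a time average when a Markov process is replaced by an arbitrary second process. We prove a stronger inequality, with the same hypothesis and constants, for every distribution of observation times, including a single time. The total relative entropy is replaced by its integral against a one-sided maximal function of that distribution, and this weight is optimal up to a constant. At a single time $T$ the bound contains a term of order $\log T$. We show that this term is necessary and find its exact coefficient. With Poincar\'e constant $\alpha$ and small relative entropy rate $\eta$, the worst-case bias reaches its maximal value at time $\alpha\,4^{(1+o(1))/(\alpha\eta)}$, and at time $\alpha\,e^{(2+o(1))/(\alpha\eta)}$ for reversible processes.

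\medskip\noindent
\textbf{Keywords:} uncertainty quantification, Markov process, relative entropy, Poincar\'e inequality, maximal function
\end{abstract}

\section{Introduction}

Suppose that a system is modeled by a Markov process with invariant distribution $\mu$ and stationary path law $P$, and that its true law is $\tP$. The alternative model $\tP$ need not be Markov or stationary. All we know about it is a bound on
\[
R(t)\equiv R(\tP_t\|P_t),
\]
the relative entropy of the two models up to time $t$. Let $\pi$ be a measure on $[0,T]$ that describes when the system is observed. Given an observable $f$, the uncertainty quantification (UQ) problem of this paper is:
\begin{equation}\label{eq:goal}
\textbf{Bound the bias}\quad \int_{[0,T]}\big(\tE[f(X_t)]-\mu[f]\big)\,\pi(dt).
\end{equation}

Birrell and Rey-Bellet \cite[Section 4.1]{BR} treated the uniform distribution $\pi(dt)=dt/T$. They combined the variational approach to UQ of \cite{CD,DKPP} with Wu's bound on the Feynman--Kac semigroup \cite{Wu}. If the base model satisfies a Poincar\'e inequality with constant $\alpha$ and $f-\mu[f]\le M$, their theorem states that
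\begin{equation}\label{eq:BR}
\tE\left[\frac1T\int_0^Tf(X_t)dt\right]-\mu[f]\le 2\sqrt{\Var_\mu[f]\,\RR}+M\RR,\qquad \RR=\frac{\alpha R(T)}{T}.
\end{equation}
Related inequalities appear in \cite{GLWY,GGW}. Later work has weakened the hypothesis to hypocoercivity \cite{BR2} and, for the underlying concentration inequality, to an iterated Poincar\'e inequality \cite{HL,Zhu}.

All of these results concern the average over the whole of $[0,T]$. They give little information about the state at time $T$, or about an average over a short final window. If $R(t)=\eta t$, the Gibbs variational principle applied directly to $f(X_T)$ gives a bound of order $\sqrt{\eta T}$, which is useless beyond $T\approx1/\eta$.

Known bounds at a single time use more information. Under a $\log$-Sobolev inequality, past errors are forgotten exponentially fast; see for example \cite{VW}. Other approaches assume contraction in total variation or in a Wasserstein distance \cite{Mi,RS}. For Langevin Monte Carlo under a Poincar\'e inequality, the last iterate is analyzed in \cite{CELSZ} by controlling the discretization error in R\'enyi divergence, while the analysis by mean-square errors in \cite{BCESZ} applies to the time-averaged law. When only the initial distribution is perturbed, the decay of the bias is studied in \cite{CG}. We know of no earlier solution of problem (\ref{eq:goal}) that uses only the Poincar\'e inequality and the function $R$.

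\subsection{Summary of Results}

Our main result, Theorem \ref{thm:main}, states that the right-hand side of \req{eq:BR} bounds the bias (\ref{eq:goal}) for every probability measure $\pi$, provided that we take
\[
\RR=\int_{[0,T]}K_\pi(t)\,dR(t).
\]
Here $K_\pi(t)$ is the value at $s=\alpha$ of the least concave majorant of $s\mapsto\pi([t,t+s])$. It can be read as the price of relative entropy spent at time $t$. The two extreme cases are
\begin{equation}\label{eq:cases}
K_{dt/T}(t)=\frac{\min\{\alpha,T-t\}}{T},\qquad K_{\delta_T}(t)=\min\Big\{1,\frac{\alpha}{T-t}\Big\}.
\end{equation}
The first formula recovers \req{eq:BR}, and lowers it whenever $R(T)>R(T-\alpha)$. The second says that errors are forgotten at the rate $\alpha/(T-t)$. We also prove the following.
\begin{enumerate}
\item If $R(0)=0$ and $R$ grows at rate at most $\eta$, then (Theorem \ref{thm:single})
\begin{equation}\label{eq:simple}
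\tE[f(X_T)]-\mu[f]\le3\sqrt{\alpha\eta\Var_\mu[f]}+\alpha\eta M\Big(\frac23+\log\Big(1+\frac T\alpha\Big)\Big).
\end{equation}
The constant $3$ can be replaced by the optimal value $2$ as $\eta\to0$ with $T$ fixed.
\item One might hope to remove the logarithm, so that \req{eq:BR} would hold at each single time. This is false. For $T=\alpha e^{\tau/(\alpha\eta)}$ and $\eta\to0$, the worst-case total variation error at time $T$ converges to $\min\{1,\tau/(2\log2)\}$. Among reversible base models it converges to $\min\{1,\tau/2\}$ (Theorem \ref{thm:sharp}).
\item For every $\pi$, the weight $K_\pi$ is the smallest possible, up to a universal constant and averaging over a time $\alpha$ (Theorem \ref{thm:minimal}).
\item Up to constants, the Poincar\'e inequality can be weakened to exponential convergence in $L^2(\mu)$, and that condition is necessary (Theorem \ref{thm:general} and Remark \ref{rem:converse}).
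\end{enumerate}

\begin{remark}
For reversible processes, \cite{BR} also proves \req{eq:BR} with the asymptotic variance of $f$ in the first term. We do not extend that refinement to general $\pi$. As in \cite{BR}, we need $\tP$ to be absolutely continuous with respect to $P$.
\end{remark}

The proof uses the Gibbs variational principle with $L^2$-normalized test functions, as in \cite{Wu,BR}, together with truncation of densities, a familiar device in the study of convergence to equilibrium \cite{CG}. The new step is to keep track of all truncation levels at once. They are encoded in a random variable that we call the depth of a distribution. The base dynamics lowers the depth at a definite speed, and raising it costs relative entropy.

Section \ref{sec:UQ} describes the setting, and Section \ref{sec:depth} develops the depth. The UQ bounds are proved in Section \ref{sec:bounds} and their optimality in Section \ref{sec:sharp}, with one estimate deferred to Appendix \ref{app}. Section \ref{sec:EM} gives an application to a numerical method.

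\section{Uncertainty Quantification for Markov Processes}\label{sec:UQ}

\subsection{The Base and Alternative Models}

\begin{assumption}\label{as}
Under $P$, the process $(X_t,\mathcal F_t)$ is a stationary, time-homogeneous, c\`adl\`ag Markov process on a Polish space, with marginal $\mu$. Its semigroup $\PP_t$ is strongly continuous on $L^2(\mu)$, with generator $A$. The measure $\tP$ is any probability measure on the same space with $R(T)<\infty$, where $P_t,\tP_t$ denote restrictions to $\mathcal F_t$.
\end{assumption}

This assumption is in force throughout. We write $Z_t=d\tP_t/dP_t$, and $\tmu_t=h_t\mu$ for the law of $X_t$ under $\tP$. We set $\hf=f-\mu[f]$ and $\|\nu-\mu\|_{TV}=\sup_C|\nu(C)-\mu(C)|$.

The function $R$ is nondecreasing, and we may take it to be right-continuous. To see this, replace $\mathcal F_t$ by $\mathcal F_{t+}$ for $t<T$. This leaves $R(T)$ unchanged, preserves the Markov property under $P$ by strong continuity, and makes $R$ right-continuous by backward martingale convergence. We let $dR$ be the measure on $[0,T]$ with $dR([0,t])=R(t)$. It has an atom of size $R(0)$ at $0$. Thus $dR\le\eta\,dt$ means that $R(0)=0$ and that the relative entropy rate is at most $\eta$.

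Let $\lambda(t)$ be the norm of $\PP_t$ on the mean-zero functions in $L^2(\mu)$. The Poincar\'e inequality
\begin{equation}\label{eq:PI}
\Var_\mu[g]\le-\alpha\langle Ag,g\rangle,\qquad g\in D(A),
\end{equation}
is equivalent to $\lambda(t)\le e^{-t/\alpha}$ for all $t\ge0$. Reversibility is not assumed.

In the examples we use two standard consequences of Girsanov's theorem; see \cite[Section 6]{BR}. Adding a nonanticipating drift $\beta_t$ to $dX_t=b(X_t)dt+\sqrt2\,dW_t$ gives the relative entropy rate $\frac14\tE|\beta_t|^2$. Changing bounded jump rates from $c$ to $\widetilde c$ gives the rate $\tE\sum_y[\widetilde c\log(\widetilde c/c)-\widetilde c+c](X_t,y)$.

\subsection{UQ via Variational Principles}

Let $\mathcal U$ be the set of measurable functions that are bounded above and bounded below by a positive constant. Part 1 of the next lemma is a conditional form of the Gibbs variational principle.

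\begin{lemma}\label{lem:gibbs}
\begin{enumerate}
\item For $0\le s<t\le T$ and $u\in\mathcal U$,
\[
\tmu_t[\log u]\le\tmu_s[\log\PP_{t-s}u]+R(t)-R(s).
\]
\item The measure $dR$ is a convex function of $\tP$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the Markov property, $Z_s\,u(X_t)/\PP_{t-s}u(X_s)$ is a probability density with respect to $P_t$. The relative entropy of $\tP_t$ with respect to the resulting measure is nonnegative, which is part 1. For part 2, note that $R(0)=E[Z_0\log Z_0]$ and $R(t)-R(s)=E[Z_t\log(Z_t/Z_s)]$, and that $(x,y)\mapsto x\log(x/y)$ is jointly convex.
\end{proof}

Replacing $\tP$ by $(1-\epsilon)\tP+\epsilon P$ multiplies every bias by $1-\epsilon$ and does not increase $dR$. In Sections \ref{sec:depth} and \ref{sec:bounds} we may therefore assume that $h_t\ge\epsilon>0$ for all $t$, and let $\epsilon\to0$ in the final bounds.

\section{Bounding the Depth of the Alternative Model}\label{sec:depth}

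\subsection{Definition and Basic Properties}

Let $\nu=h\mu$ be a probability measure with $R(\nu\|\mu)<\infty$. Put $z=\sqrt h$, and assume that $z_0\equiv\operatorname{ess\,inf}z>0$. For $b>0$ define
\[
q(b)=\mu(z>b),\qquad r(b)=\|z\wedge b\|_{L^2(\mu)},\qquad \xi(b)=\log\frac b{r(b)},\qquad u_b=\frac{z\wedge b}{r(b)}.
\]
Then $r(b)\le\min\{b,1\}$ and
\begin{equation}\label{eq:layer}
r(b)^2=\int_0^b2y\,q(y)dy,\qquad \mu[z\wedge b]=\int_0^bq(y)dy.
\end{equation}
Since $r(b)/b=\|(z/b)\wedge1\|_{L^2(\mu)}$, the function $\xi$ vanishes on $(0,z_0]$ and is an increasing homeomorphism from $[z_0,\infty)$ onto $[0,\infty)$.

\begin{definition}
The \emph{depth} of $\nu$ is an auxiliary random variable $\Xi\ge0$ with
\[
\Pr(\Xi\le\xi(b))=r(b)^2,\qquad b\ge z_0.
\]
Expectation with respect to $\Xi$ is denoted by $\EE$. We set
\[
\chi(x)=1-e^{-x},\qquad D(\nu)=\EE\chi(\Xi),\qquad S(x)=\EE[\Xi\wedge x].
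\]
\end{definition}

\begin{lemma}\label{lem:depth}
\begin{enumerate}
\item For $x\ge0$,
\[
S(x)=\max\{\nu[\log u]:u\in\mathcal U,\ u\le e^x,\ \mu[u^2]\le1\}.
\]
For $x=\xi(b)$ the maximum is attained at $u_b$. Moreover, $\EE\,\Xi\le\frac12R(\nu\|\mu)$.
\item For $b\ge z_0$ we have $\EE[\chi(\Xi)\mid\Xi\le\xi(b)]\le\Var_\mu[u_b]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S^*(x)$ be the supremum in part 1, and let $u$ be any competitor. Write $h=r(b)^2u_b^2+(h-b^2)^+$. The last term has integral $1-r(b)^2$ and vanishes unless $u_b=e^{\xi(b)}$. Also $\mu[u_b^2\log(u/u_b)]\le\frac12\mu[u^2-u_b^2]\le0$. Hence
\[
\nu[\log u]\le\nu[\log u_b]+(1-r(b)^2)(x-\xi(b)).
\]
It follows that $S^*(\xi(b))=\nu[\log u_b]$, and that $S^*$ lies below its supporting line of slope $\Pr(\Xi>x)$ at every $x\ge0$. Thus $S^*$ is concave. Since $0\le S^*(x)\le x$, integration gives $S^*=S$. The Gibbs inequality $\nu[\log u^2]\le R(\nu\|\mu)+\log\mu[u^2]$ gives the bound on $\EE\,\Xi$.

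For part 2, \req{eq:layer} and $r(y)\ge\mu[z\wedge y]$ give
\begin{equation}\label{eq:expdepth}
\EE[e^{-\Xi};\Xi\le\xi(b)]=\int_0^b2r(y)q(y)dy\ge\mu[z\wedge b]^2.
\end{equation}
Now divide by $r(b)^2$ and use $\mu[u_b^2]=1$.
\end{proof}

The quantity $D(\nu)$ controls the bias, with the constants of \req{eq:BR}.

\begin{lemma}\label{lem:bias}
If $f$ is bounded and $\hf\le M$, then $\nu[\hf]\le2\sqrt{\Var_\mu[f]\,D(\nu)}+MD(\nu)$.
\end{lemma}
\begin{proof}
By \req{eq:layer} and the equality in \req{eq:expdepth}, $D(\nu)=\int_0^\infty2(y-r(y))q(y)dy$. Write
\[
h=2\Theta+\Theta',\qquad\Theta=\int_0^zr(y)dy,\qquad\Theta'=\int_0^z2(y-r(y))dy.
\]
Then $\Theta'\ge0$ and $\mu[\Theta']=D(\nu)$, so $\mu[\hf\Theta']\le MD(\nu)$. By the Cauchy--Schwarz inequality it remains to show that $\Var_\mu[\Theta]\le D(\nu)$.

For $y\le b$, the covariance of $1_{z>y}$ and $1_{z>b}$ is $q(b)(1-q(y))$. Therefore
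\[
\Var_\mu[\Theta]=2\int_0^\infty r(b)q(b)\int_0^br(y)(1-q(y))\,dy\,db.
\]
Integrate by parts, using $r'(y)=yq(y)/r(y)$, and then use $y^2/r+r\ge2y$:
\[
\int_0^br(y)(1-q(y))dy=b\,r(b)-\int_0^b\Big(\frac{y^2}{r(y)}+r(y)\Big)q(y)dy\le b\,r(b)-r(b)^2.
\]
Since $r\le1$, we obtain $\Var_\mu[\Theta]\le\int_0^\infty2r(b)^2(b-r(b))q(b)db\le D(\nu)$.
\end{proof}

\subsection{Evolution of the Depth}

Let $\Xi_t$, $S_t$ and $D_t$ be the above objects for $\nu=\tmu_t$. Let $\mathcal C$ be the set of concave nondecreasing functions $\psi$ on $[0,\infty)$ with $\psi(0)=0$ and $\psi'(0)<\infty$. The following inequality is the basis of all the bounds in Section \ref{sec:bounds}.

\begin{proposition}\label{prop:key}
Let $0\le s<t\le T$, let $\gamma\ge0$ satisfy $\lambda(t-s)^2\le1-2\gamma$, and put $G(x)=x+\gamma\chi(x)$. Then for all $\psi\in\mathcal C$,
\begin{equation}\label{eq:key}
\EE\psi(G(\Xi_t))\le\EE\psi(\Xi_s)+\psi'(0)\big(R(t)-R(s)\big).
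\end{equation}
Also, $\EE\psi(G(\Xi_0))\le\psi'(0)R(0)$.
\end{proposition}
\begin{proof}
Form $u_b$ and $x=\xi(b)$ from $\tmu_t$, where $b\ge z_0$, and set $\epsilon=\gamma\,\EE[\chi(\Xi_t)\mid\Xi_t\le x]$. By part 2 of Lemma \ref{lem:depth},
\[
\mu[(\PP_{t-s}u_b)^2]\le1-2\gamma\Var_\mu[u_b]\le1-2\epsilon\le e^{-2\epsilon}.
\]
So $e^\epsilon\PP_{t-s}u_b$ is a competitor for $S_s(x+\epsilon)$. Lemma \ref{lem:gibbs} then gives
\[
S_t(x)+\epsilon\le S_s(x+\epsilon)+R(t)-R(s).
\]
On the other hand,
\[
\EE[G(\Xi_t)\wedge(x+\epsilon)]\le\EE[G(\Xi_t);\Xi_t\le x]+(x+\epsilon)\Pr(\Xi_t>x)=S_t(x)+\epsilon.
\]
This proves \req{eq:key} for $\psi(\cdot)=\cdot\wedge(x+\epsilon)$.

The number $x+\epsilon$ depends continuously on $b$, vanishes at $b=z_0$, and tends to infinity. Hence \req{eq:key} holds for $\psi(\cdot)=\cdot\wedge y$ for every $y\ge0$, and for $y=\infty$ by monotone convergence. Every $\psi\in\mathcal C$ has the form $\int(\cdot\wedge y)\rho(dy)$ for a measure $\rho$ on $(0,\infty]$ of total mass $\psi'(0)$. Integration against $\rho$ gives \req{eq:key}.

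The last assertion follows from $\psi(G(x))\le2\psi'(0)x$ and $\EE\,\Xi_0\le R(0)/2$.
\end{proof}

\section{UQ Bounds From Functional Inequalities}\label{sec:bounds}

\subsection{Poincar\'e Inequality}

\begin{definition}
For a finite Borel measure $\pi$ on $[0,T]$ and $\alpha>0$, define
\begin{equation}\label{eq:K}
K_\pi^\alpha(t)=\inf\big\{a+\theta:\ a,\theta\ge0,\ \ \pi([t,t+s])\le a+\theta s/\alpha\ \text{ for all }s\ge0\big\}.
\end{equation}
We omit the superscript when $\alpha$ is the constant in \req{eq:PI}.
\end{definition}

The function $K_\pi^\alpha(t)+\pi([0,t))$ is nondecreasing, so $K_\pi^\alpha$ is measurable. The definition gives \req{eq:cases} directly, as well as a comparison with a one-sided Hardy--Littlewood maximal function:
\begin{equation}\label{eq:HL}
\sup_{s\ge0}\frac{\pi([t,t+s])}{1+s/\alpha}\le K_\pi^\alpha(t)\le2\sup_{s\ge0}\frac{\pi([t,t+s])}{1+s/\alpha}.
\end{equation}

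We allow the observable to depend on time. Let $f_t(x)$ be bounded and jointly measurable, with $\hf_t\le M$ for all $t$, and put $v=\int\Var_{\mu}[f_t]\,\pi(dt)$. Our bounds have the form
\begin{equation}\label{eq:UQ}
\int_{[0,T]}\big(\tE[f_t(X_t)]-\mu[f_t]\big)\,\pi(dt)\le2\sqrt{v\RR}+M\RR.
\end{equation}
Lower bounds follow by replacing $f_t$ with $-f_t$.

\begin{theorem}\label{thm:main}
If the Poincar\'e inequality, \req{eq:PI}, holds, then \req{eq:UQ} holds for every $\pi$ with
\[
\RR=\int_{[0,T]}K_\pi(t)\,dR(t).
\]
\end{theorem}

We derive this from a version that needs contraction at only one time. That version also covers hypocoercive processes.

\begin{theorem}\label{thm:general}
If $\lambda(\delta)^2\le1-2\gamma$ for some $\delta,\gamma>0$, then \req{eq:UQ} holds for every $\pi$ with
\[
\RR=(1+\gamma)\int_{[0,T]}K_\pi^{\delta/\gamma}(t)\,dR(t).
\]
\end{theorem}
\begin{proof}
By Lemma \ref{lem:bias} and the Cauchy--Schwarz inequality, it suffices to prove that $\int D_t\,\pi(dt)\le\RR$. Proposition \ref{prop:key}, applied with $\psi=\chi$ and with $0$ in place of $\gamma$, gives
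\begin{equation}\label{eq:mono}
D_t\le D_s+R(t)-R(s),\qquad s\le t.
\end{equation}
In particular, $D_t$ is measurable in $t$.

\emph{Step 1: observations on a grid.} Let $t_n=n\delta$, $N=\lfloor T/\delta\rfloor$ and $\pi_n=\pi([t_n,t_{n+1}))$. For $0\le n\le N+1$ define
\begin{gather*}
\mathcal A_n=\big\{(a,\theta)\in[0,\infty)^2:\ \pi_n+\dots+\pi_i\le a+\theta\gamma(i-n+1)\ \text{ for }n\le i\le N\big\},\\
\psi_n(x)=\inf_{\mathcal A_n}\{a\chi(x)+\theta x\},\qquad k_n=\inf_{\mathcal A_n}\{a+\theta\}.
\end{gather*}
Then $\psi_n\in\mathcal C$ and $\psi_n'(0)\le k_n$. Also $\psi_{N+1}=0$ and $k_{N+1}=0$.

If $n\le N$ and $(a,\theta)\in\mathcal A_n$, then $(a+\theta\gamma-\pi_n,\theta)\in\mathcal A_{n+1}$. Hence
\[
\pi_n\chi(x)+\psi_{n+1}(x)\le(a+\theta\gamma)\chi(x)+\theta x\le a\chi(G(x))+\theta G(x).
\]
Taking the infimum gives $\pi_n\chi+\psi_{n+1}\le\psi_n\circ G$. By Proposition \ref{prop:key},
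\[
\pi_nD_{t_n}+\EE\psi_{n+1}(\Xi_{t_n})\le\EE\psi_n(\Xi_{t_{n-1}})+k_n\,dR((t_{n-1},t_n]),
\]
where the first term on the right is absent for $n=0$. Summing over $n$ gives
\[
\sum_{n=0}^N\pi_nD_{t_n}\le\sum_{n=0}^Nk_n\,dR((t_{n-1},t_n]).
\]

\emph{Step 2: general observations.} For $t\in[0,T]$ let $n(t)$ be the index $n$ with $t\in(t_{n-1},t_n]$. Apply \req{eq:mono} on each interval $[t_n,t_{n+1})$, and use Step 1 and Fubini's theorem:
\[
\int D_t\,\pi(dt)\le\int\big(k_{n(t)}+\pi([t,t_{n(t)}))\big)\,dR(t).
\]
Fix $t$, and put $n=n(t)$ and $m=\pi([t,t_n))$. Let $(a,\theta)$ be admissible in the definition of $K^{\delta/\gamma}_\pi(t)$. Then
\[
\pi([t,t_{i+1}))\le a+\theta\gamma(i-n+2),\qquad i\ge n-1.
\]
This shows that $(a+\theta\gamma-m,\theta)\in\mathcal A_n$. Therefore $k_n+m\le(1+\gamma)(a+\theta)$, and taking the infimum finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
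Apply Theorem \ref{thm:general} with $\gamma=(1-e^{-2\delta/\alpha})/2$. Then $\alpha'\equiv\delta/\gamma\ge\alpha$, and \req{eq:K} gives $K_\pi^{\alpha'}\le(\alpha'/\alpha)K_\pi^\alpha$. As $\delta\to0$ we have $\gamma\to0$ and $\alpha'\to\alpha$.
\end{proof}

For example, let $\pi$ be uniform on $[T-w,T]$, with $\alpha\le w\le T$. Then $K_\pi(t)\le\alpha/\max\{w,T-t\}$. If $dR\le\eta\,dt$, this gives $\RR\le\alpha\eta(1+\log(T/w))$.

\begin{remark}\label{rem:converse}
The hypothesis of Theorem \ref{thm:general} is necessary. Suppose that \req{eq:UQ} holds for $\pi=\delta_T$ with $\RR=kR(0)$, whenever $\tP$ differs from $P$ only in its initial distribution. Take that distribution to be $(1+\epsilon g)\mu$, with $g$ bounded and centered, and let $\epsilon\to0$. This gives $\langle g,\PP_T\hf\rangle\le\sqrt{2k}\,\|g\|_2\|\hf\|_2$. So $\lambda(T)<1$ as soon as $k<1/2$, and the weight in Theorem \ref{thm:general} has this property for large $T$.
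\end{remark}

\begin{remark}
The proof of Theorem \ref{thm:general} applies unchanged to discrete-time chains, with $\delta=1$.
\end{remark}

\subsection{Observation at a Single Time}

For $\pi=\delta_T$, Theorem \ref{thm:main} places a logarithm in both terms of \req{eq:UQ}. A different choice of $\psi$ removes it from the leading term.

\begin{theorem}\label{thm:single}
Assume \req{eq:PI}, and let $f$ be bounded and nonconstant with $\hf\le M$. For every $\zeta>0$,
\begin{equation}\label{eq:single}
\tE[f(X_T)]-\mu[f]\le\frac{\Var_\mu[f]}M\,\frac{e^{2\zeta}-1-2\zeta}{2\zeta}+M\int_{[0,T]}\frac{dR(t)}{\log\big(1+(e^\zeta-1)e^{(T-t)/\alpha}\big)}.
\end{equation}
If $dR\le\eta\,dt$ with $\eta>0$, and $c=\sqrt{\Var_\mu[f]}/(M\sqrt{\alpha\eta})$, then
\begin{equation}\label{eq:single2}
\tE[f(X_T)]-\mu[f]\le2\sqrt{\alpha\eta\Var_\mu[f]}+\alpha\eta M\Big[\frac23+\log\Big(1+\Big(c+\frac23\Big)\frac T\alpha\Big)\Big].
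\end{equation}
In particular, \req{eq:simple} holds.
\end{theorem}
\begin{proof}
Let $L=\mu[e^{2\zeta\hf/M}]$. Jensen's inequality gives $L\ge1$. Since $(e^x-1-x)/x^2$ is increasing,
\[
L\le1+(e^{2\zeta}-1-2\zeta)\Var_\mu[f]/M^2.
\]
The function $L^{-1/2}e^{\zeta\hf/M}$ is a competitor for $S_T(\zeta)$. Hence $\tmu_T[\hf]$ is at most the first term of \req{eq:single} plus $MS_T(\zeta)/\zeta$.

To bound $S_T(\zeta)$, put $\delta=T/N$ and $\gamma=(1-e^{-2\delta/\alpha})/2$. Define $x_0=\zeta$ and $x_{j+1}=G(x_j)$. As $G$ is concave and increasing with $G(0)=0$, we have $(x/x_j)\wedge1\le(G(x)/x_{j+1})\wedge1$ for all $x\ge0$. Proposition \ref{prop:key} therefore gives, for $0\le j<N$,
\[
\frac{S_{T-j\delta}(x_j)}{x_j}\le\frac{S_{T-(j+1)\delta}(x_{j+1})}{x_{j+1}}+\frac{R(T-j\delta)-R(T-(j+1)\delta)}{x_{j+1}}.
\]
Sum over $j$ and use $S_0(x_N)\le R(0)$. The sequence $x_j$ is an Euler scheme for $\dot x=\chi(x)/\alpha$. As $N\to\infty$ it converges uniformly on $[0,T]$ to the solution
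\[
x(s)=\log\big(1+(e^\zeta-1)e^{s/\alpha}\big).
\]
Thus $S_T(\zeta)/\zeta\le\int dR(t)/x(T-t)$, which proves \req{eq:single}.

Since $\chi(x)\ge x/(1+x)$ and $x(T)\le\zeta+T/\alpha$,
\[
\int_0^T\frac{ds}{x(s)}=\alpha\int_\zeta^{x(T)}\frac{dx}{x\chi(x)}\le\frac\alpha\zeta+\alpha\log\Big(1+\frac T{\alpha\zeta}\Big).
\]
Choose $1/\zeta=c+2/3$. The inequality $e^y-1-y\le y^2/(2-2y/3)$, valid for $0\le y<3$, shows that $(e^{2\zeta}-1-2\zeta)/(2\zeta)\le1/c$. This gives \req{eq:single2}. Finally, the logarithm in \req{eq:single2} is at most $c+\log(1+T/\alpha)$, which gives \req{eq:simple}.
\end{proof}

The constant $2$ in \req{eq:single2} cannot be lowered. Take $f(x)=x$ for the chain on $\{-1,1\}$ with jump rate $1/(2\alpha)$. Change the rate of jumps into $\pm1$ to $(1\pm\epsilon)/(2\alpha)$. The bias is then $\epsilon(1-e^{-T/\alpha})$, while $2\sqrt{\alpha\eta}=\epsilon+O(\epsilon^2)$.

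\section{Sharpness of the Bounds}\label{sec:sharp}

Let $d(\eta,T)$ be the supremum of $\|\tmu_T-\mu\|_{TV}$ over all base models satisfying \req{eq:PI} and all alternatives with $dR\le\eta\,dt$. Let $d_{\rm rev}(\eta,T)$ be the same supremum over reversible base models.

\begin{theorem}\label{thm:sharp}
Fix $\alpha,\tau>0$ and let $T=\alpha e^{\tau/(\alpha\eta)}$. Then
\[
\lim_{\eta\to0}d(\eta,T)=\min\Big\{1,\frac\tau{2\log2}\Big\},\qquad\lim_{\eta\to0}d_{\rm rev}(\eta,T)=\min\Big\{1,\frac\tau2\Big\}.
\]
\end{theorem}

Thus the bias at one time can be of order one, although \req{eq:BR} keeps the averaged bias of order $\sqrt{\alpha\eta}$. By rescaling time we take $\alpha=1$ from now until the end of this section. The upper bounds are proved in Appendix \ref{app}.

Both lower bounds use the following construction. Suppose that for each large $s\le T$ we have an alternative $Q_s$ with two properties:
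\begin{enumerate}
\item $Q_s$ agrees with $P$ up to time $T-s$. At later times $t$ its relative entropy rate is at most $w((T-t)/s)$, for a fixed function $w$ on $(0,1]$.
\item $Q_s(|X_T|\ge\sqrt s)\to1$ as $s\to\infty$, uniformly in $T\ge s$.
\end{enumerate}
Put $I=\int_0^1w(p)\,dp/p$. Let $\tP$ be the mixture of the $Q_s$ with weight $(\eta/I)\,ds/s$ on the interval
\[
1/\eta\le s\le\min\{T,e^{I/\eta}/\eta\},
\]
with the remaining weight placed on $P$. By part 2 of Lemma \ref{lem:gibbs}, its relative entropy rate at time $T-y$ is at most $(\eta/I)\int_y^\infty w(y/s)\,ds/s=\eta$. The total weight of the $Q_s$ tends to $\min\{1,\tau/I\}$. Testing on the set $\{|x|\ge\eta^{-1/2}\}$ gives
\begin{equation}\label{eq:lower}
\liminf_{\eta\to0}\|\tmu_T-\mu\|_{TV}\ge\min\{1,\tau/I\}.
\end{equation}

\subsection{Example: A Reversible Diffusion}

Consider $dX_t=-2\operatorname{sgn}(X_t)dt+\sqrt2\,dW_t$, with $\mu(dx)=e^{-2|x|}dx$. The density $\frac12e^{-|x|}$ has Poincar\'e constant $4$ \cite{BL}, so by scaling \req{eq:PI} holds with $\alpha=1$.

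Fix $\epsilon>0$. Let $Q_s$ add the drift $(4+\epsilon)(T-t)/s$ during $[T-s,T]$. Then $w(p)=(4+\epsilon)^2p^2/4$ and $I=(4+\epsilon)^2/8$. The original drift is at least $-2$, so under $Q_s$
\[
X_T\ge X_{T-s}+\epsilon s/2+\sqrt2\,(W_T-W_{T-s}).
\]
This gives property 2. Letting $\epsilon\to0$ in \req{eq:lower} proves the lower bound for $d_{\rm rev}$.

\subsection{Example: A Nonreversible Chain}\label{sec:chain}

Fix an integer $n\ge1$, and put $\omega=2+1/n$ and $\rho=n/(n+\omega)$. Consider the chain on $\mathbb Z$ with the following jump rates, where $i\ge1$:
\[
\begin{array}{c|ccccc}
\text{jump}&i-1\to i&i\to0&i\to-i&-i\to-i+1&0\to-i\\ \hline
\text{rate}&n&2&1/n&n+\omega&2\rho^i
\end{array}
\]
The measure $\mu(i)\propto\rho^{|i|}$ is invariant. Indeed, the balance equations at $i$ and at $-i$ are
\[
n\rho^{i-1}=(n+\omega)\rho^i,\qquad(n+\omega)\rho^{i+1}+\omega\rho^i=(n+\omega)\rho^i,
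\]
and the equation at $0$ follows from these. The generator is bounded. Keeping only the jumps $i\to0$ and $0\to-i$ in the Dirichlet form gives
\[
-\langle Ag,g\rangle\ge\sum_{i\ne0}\mu(i)(g(i)-g(0))^2\ge\Var_\mu[g].
\]
So \req{eq:PI} holds with $\alpha=1$.

Fix $0<\vartheta<n/(2n+\omega)$. Let $Q_s$ suppress the jumps $i\to0$, $i\ge1$, during $[T-s,T-\vartheta s]$, and the jumps $i\to-i$ during $[T-s,T-\vartheta s-\sqrt s]$. We may take $w=\omega1_{[\vartheta,1]}$, so that $I=\omega\log(1/\vartheta)$.

Under $Q_s$, the chain enters $\{i\ge1\}$ within a time after $T-s$ that is bounded in probability. It then moves outward as a Poisson process of rate $n$. With probability tending to one, it changes sign during $[T-\vartheta s-\sqrt s,T-\vartheta s]$, after which it moves toward $0$ at rate $n+\omega$. By the law of large numbers,
\[
X_T/s\to-n(1-\vartheta)+(n+\omega)\vartheta<0
\]
in probability. This gives property 2. Letting $\vartheta\to n/(2n+\omega)$ and then $n\to\infty$ makes $I$ tend to $2\log2$. This proves the lower bound for $d$.

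\subsection{Minimality of the Weight}

\begin{theorem}\label{thm:minimal}
Let the base model be the chain of Section \ref{sec:chain} with $n=1$. Fix $\pi$ and a measurable function $k\ge0$. Suppose that \req{eq:UQ} holds with $\RR=\int k\,dR$ for all alternatives and all observables. Then
\[
\int_{t-1}^tk(y)\,dy\ge\frac{K_\pi(t)}{1200}\qquad\text{for all }t\in[1,T].
\]
\end{theorem}
\begin{proof}
Here $\rho=1/4$, $\mu(0)=3/5$ and $\mu(\{i\le-3\})=1/80$. Fix $s\ge0$, and put $j=\lceil8(s+1)\rceil+3$ and $m=\pi([t,t+s])$. Let $\tP$ raise the rate of the jump $0\to-j$ to $1$ during $[t-1,t]$. On this interval the relative entropy rate is at most $j\log4\le12(1+s)\log4$, and elsewhere it is zero.

The total jump rate at $0$ is at most $3$. So with probability at least $\frac35\int_0^1e^{-3y}dy>\frac16$, the chain is at $0$ at time $t-1$, and its next jump is to $-j$ and occurs before time $t$. It then moves toward $0$ at rate $4$. By Markov's inequality, it makes at most $8(s+1)$ steps by time $t+s$ with probability at least $\frac12$. Hence $\tP(X_y\le-3)\ge1/12$ for all $y\in[t,t+s]\cap[0,T]$.

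Apply \req{eq:UQ} to $f_y(i)=1_{[t,t+s]}(y)1_{i\le-3}$. This gives $m/15\le2\sqrt{m\RR/80}+\RR$, and so $\RR\ge m/36$. It follows that $\int_{t-1}^tk\ge m/(600(1+s))$. Take the supremum over $s$ and use \req{eq:HL}.
\end{proof}

\section{Bounding the Relative Entropy Rate}\label{sec:EM}

We close with the Euler--Maruyama method, which is also treated in \cite[Section 6]{BR}. Let the base model be $dX_t=b(X_t)dt+\sqrt2\,dW_t$ on $\mathbb R^n$, where $b$ is $L$-Lipschitz, $|b|\le B$, and \req{eq:PI} holds. Bounded drifts are a standard setting in which a Poincar\'e inequality can hold while the $\log$-Sobolev inequality fails.

Let $\tP$ be the law of the continuously interpolated scheme with step $\Delta t$ and initial distribution $\tmu_0$. The drift error at time $t$ is $b(X_{t'})-b(X_t)$, where $t'$ is the last mesh point before $t$. Hence the relative entropy rate is at most
\[
\eta=\tfrac14L^2\big(B^2\Delta t^2+2n\Delta t\big).
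\]
Apply Theorem \ref{thm:main} to $\pi=\delta_T$ and to indicator functions. For $T\ge\alpha$ this gives
\[
\|\tmu_T-\mu\|_{TV}\le\sqrt\RR+\RR,\qquad\RR=\frac{\alpha R(\tmu_0\|\mu)}T+\alpha\eta\Big(1+\log\frac T\alpha\Big).
\]
The last iterate therefore satisfies the bound that \req{eq:BR} gives for the time-averaged law, with $\eta$ multiplied by $1+\log(T/\alpha)$.

\appendix
\section{Proof of the Upper Bounds in Theorem \ref{thm:sharp}}\label{app}

Take $\alpha=1$. For $0<p<1$, put $H(p)=4p(1-p)$ in the reversible case and $H(p)=2\min\{p,1-p\}$ in the general case. In both cases $H(p)/p$ is nonincreasing and at most $4$. The integral
\[
I\equiv\int_0^1H(p)\,\frac{dp}p
\]
equals $2$ in the first case and $2\log2$ in the second. We must show that $\limsup\|\tmu_T-\mu\|_{TV}\le\tau/I$, uniformly over the models.

The first step is a standard estimate on convergence in $L^q$; compare \cite{CGR}.

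\begin{lemma}\label{lem:Lq}
Let $h,h'$ be probability densities with respect to $\mu$, and let $\Delta>0$ and $0<p<1$. Put $g=h^{1-p}1_{h\ge e^{4\Delta}}$ and $g'=(h')^p1_{h'\ge e^{4\Delta}}$. Then $\langle g,\PP_\Delta g'\rangle\le3e^{-\Delta H(p)}$.
\end{lemma}
\begin{proof}
We have $\|g\|_{1/(1-p)}\le1$ and $\|g'\|_{1/p}\le1$. Also $\mu[g]\le e^{-4p\Delta}$ and $\mu[g']\le e^{-4(1-p)\Delta}$.

The operator $\PP_\Delta-\mu$ has norm at most $2$ on $L^1$ and $L^\infty$, and at most $e^{-\Delta}$ on $L^2$. By the Riesz--Thorin theorem, its norm on $L^{1/p}$ is at most $2e^{-2\Delta\min\{p,1-p\}}$. Since $\mu[g]\mu[g']\le e^{-4\Delta}$, this settles the general case.

In the reversible case we may assume by symmetry that $q\equiv1/p\le2$. Let $\mathcal E$ be the Dirichlet form. The Stroock--Varopoulos inequality \cite{Va} states that
\[
\mathcal E(u,u^{q-1})\ge\frac{4(q-1)}{q^2}\,\mathcal E(u^{q/2},u^{q/2})
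\]
for $u\in\mathcal U$ in the domain of $\mathcal E$. Let $u\in\mathcal U$ and $u_t=\PP_tu$. By \req{eq:PI} and the bound $\mu[u_t^{q/2}]^2\le\mu[u]^q$,
\[
\frac d{dt}\mu[u_t^q]\le-\frac{4(q-1)}q\big(\mu[u_t^q]-\mu[u]^q\big).
\]
Hence $\|\PP_\Delta u\|_q\le\mu[u]+e^{-4p(1-p)\Delta}\|u\|_q$. By approximation this holds for $u=g'$, and H\"older's inequality completes the proof.
\end{proof}

\emph{Step 1: a geometric partition.} Fix $\beta\in(1,2)$ such that $I_\beta\equiv I/\beta-4(\beta-1)>0$. For small $\eta$, choose an integer $N$ such that
\[
s_0\equiv T/(\beta^N+2)\in[\eta^{-1/2},\beta\eta^{-1/2}].
\]
Then $N\log\beta\le\log T=\tau/\eta$. Put $s_j=\beta^js_0$ and $t_j=T-2s_0-s_j$, so that $0=t_N<\dots<t_0=T-3s_0$. Define
\[
\Delta_j=t_{j-1}-t_j=(1-1/\beta)s_j,\qquad Y_j=\log h_{t_j}(X_{t_j}),\qquad\iota_j=\log(Z_{t_{j-1}}/Z_{t_j}).
\]
The variables $Y_j$ and $\iota_j$ are finite $\tP$-almost surely, and $Y_N=0$ because $R(0)=0$. Call an index $j$ \emph{high} if $Y_j\ge4(\beta-1)s_j$. If $j$ and $j-1$ are both high, then $Y_j,Y_{j-1}\ge4\Delta_j$.

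\emph{Step 2: pathwise inequalities.} For every nonnegative function $F$ of $(X_{t_j},X_{t_{j-1}})$, the Markov property of $P$ gives
\[
\tE[e^{-\iota_j}F]\le E[Z_{t_j}F]=E[h_{t_j}(X_{t_j})F].
\]
It follows that $\tE e^{-\iota_j}\le1$ and $\tE e^{-\iota_j+Y_{j-1}-Y_j}\le1$. By Lemma \ref{lem:Lq} it also follows that
\[
\tE\big[e^{-\iota_j+p(Y_{j-1}-Y_j)};\ j\text{ and }j-1\text{ high}\big]\le3e^{-\Delta_jH(p)}.
\]
Put $B=\sqrt{s_0}$ and apply Markov's inequality. Outside an event of $\tP$-probability at most $3N^2e^{-B}$, the following hold for all $1\le j\le N$. First,
\begin{equation}\label{eq:p1}
Y_{j-1}-Y_j\le\iota_j+B.
\end{equation}
Second, if $j$ and $j-1$ are high and $j<\ell\le N$, then the choice $p=s_j/s_\ell$ gives
\begin{equation}\label{eq:p2}
\frac{Y_{j-1}-Y_j}{s_\ell}\le\frac{\iota_j+B}{s_j}-(1-1/\beta)H(\beta^{j-\ell}).
\end{equation}

\emph{Step 3: the cost of ending high.} Suppose that these inequalities hold and that $Y_0\ge4s_0$. Then $0$ is high and $N$ is not. Let $\ell$ be the smallest index that is not high. Add \req{eq:p2} for $1\le j<\ell$ to \req{eq:p1} for $j=\ell$, the latter divided by $s_\ell$. Since $(Y_0-Y_\ell)/s_\ell\ge4\beta^{-\ell}-4(\beta-1)$, we get
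\[
\Sigma\equiv\sum_{j=1}^N\frac{(\iota_j+B)^+}{s_j}\ge4\beta^{-\ell}+(1-1/\beta)\sum_{i=1}^{\ell-1}H(\beta^{-i})-4(\beta-1).
\]
Because $H(p)/p$ is nonincreasing and at most $4$,
\[
\int_{\beta^{-i}}^{\beta^{1-i}}H(p)\frac{dp}p\le(\beta-1)H(\beta^{-i}),\qquad\int_0^{\beta^{1-\ell}}H(p)\frac{dp}p\le4\beta^{1-\ell}.
\]
Therefore $\Sigma\ge I_\beta$.

Now $\tE\iota_j\le\eta\Delta_j$ and $\tE\iota_j^-\le\tE e^{-\iota_j}\le1$. Also $\sum_j\Delta_j/s_j\le N\log\beta\le\tau/\eta$. So
\[
\tE\Sigma\le\tau+\frac{1+B}{(\beta-1)s_0}=\tau+o(1).
\]
Since $N=O(1/\eta)$ and $B\ge\eta^{-1/4}$, we have $N^2e^{-B}\to0$. Markov's inequality gives
\[
\tP(Y_0\ge4s_0)\le\tau/I_\beta+o(1).
\]

\emph{Step 4: the final interval.} The relative entropy of $\tP_T$ with respect to $Z_{t_0}P_T$ is $R(T)-R(t_0)\le3\eta s_0=o(1)$. For a measurable set $C$, put $g=\PP_{3s_0}(1_C-\mu(C))$. Then $|g|\le1$ and $\|g\|_2\le e^{-3s_0}$. The part of $h_{t_0}$ below $e^{4s_0}$ has $L^2$ norm at most $e^{2s_0}$. By Pinsker's inequality,
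\[
\tmu_T(C)-\mu(C)\le\tmu_{t_0}[g]+o(1)\le\tP(Y_0\ge4s_0)+e^{-s_0}+o(1).
\]
All error terms depend only on $\eta$, $\tau$ and $\beta$. Letting $\eta\to0$ and then $\beta\to1$ completes the proof. \qed

\begin{thebibliography}{99}
\small
\bibitem{BR} J. Birrell and L. Rey-Bellet. Uncertainty quantification for Markov processes via variational principles and functional inequalities. arXiv:1812.05174.
\bibitem{CD} K. Chowdhary and P. Dupuis. Distinguishing and integrating aleatoric and epistemic variation in uncertainty quantification. \emph{ESAIM Math. Model. Numer. Anal.} 47, 2013.
\bibitem{DKPP} P. Dupuis, M. A. Katsoulakis, Y. Pantazis and P. Plech\'a\v c. Path-space information bounds for uncertainty quantification and sensitivity analysis of stochastic dynamics. \emph{SIAM/ASA J. Uncertain. Quantif.} 4, 2016.
\bibitem{Wu} L. Wu. A deviation inequality for non-reversible Markov processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 36, 2000.
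\bibitem{GLWY} A. Guillin, C. L\'eonard, L. Wu and N. Yao. Transportation-information inequalities for Markov processes. \emph{Probab. Theory Related Fields} 144, 2009.
\bibitem{GGW} F. Gao, A. Guillin and L. Wu. Bernstein type's concentration inequalities for symmetric Markov processes. arXiv:1002.2163.
\bibitem{BR2} J. Birrell and L. Rey-Bellet. Concentration inequalities and UQ bounds for hypocoercive MCMC samplers. arXiv:1907.11973.
\bibitem{HL} D. Huang and X. Li. Bernstein-type inequalities for Markov chains and Markov processes: a simple and robust proof. arXiv:2408.04930.
\bibitem{Zhu} J.-X. Zhu. Bernstein-type inequalities for Markov processes via resolvent estimates. arXiv:2611.21444.
\bibitem{VW} S. Vempala and A. Wibisono. Rapid convergence of the unadjusted Langevin algorithm: isoperimetry suffices. \emph{NeurIPS}, 2019.
\bibitem{Mi} A. Yu. Mitrophanov. Sensitivity and convergence of uniformly ergodic Markov chains. \emph{J. Appl. Probab.} 42, 2005.
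\bibitem{RS} D. Rudolf and N. Schweizer. Perturbation theory for Markov chains via Wasserstein distance. \emph{Bernoulli} 24, 2018.
\bibitem{CELSZ} S. Chewi, M. A. Erdogdu, M. Li, R. Shen and M. Zhang. Analysis of Langevin Monte Carlo from Poincar\'e to log-Sobolev. \emph{COLT}, 2022.
\bibitem{BCESZ} K. Balasubramanian, S. Chewi, M. A. Erdogdu, A. Salim and M. Zhang. Towards a theory of non-log-concave sampling: first-order stationarity guarantees for Langevin Monte Carlo. arXiv:2202.05214.
\bibitem{CG} P. Cattiaux and A. Guillin. Trends to equilibrium in total variation distance. arXiv:math/0703451.
\bibitem{BL} S. Bobkov and M. Ledoux. Poincar\'e's inequalities and Talagrand's concentration phenomenon for the exponential distribution. \emph{Probab. Theory Related Fields} 107, 1997.
\bibitem{CGR} P. Cattiaux, A. Guillin and C. Roberto. Poincar\'e inequality and the $L^p$ convergence of semi-groups. arXiv:1003.0784.
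\bibitem{Va} N. Th. Varopoulos. Hardy--Littlewood theory for semigroups. \emph{J. Funct. Anal.} 63, 1985.
\end{thebibliography}

\end{document}
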